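\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Theorem}[Proposition]{Theorem}

\theoremstyle{definition}
\newtheorem{Remark}[Proposition]{Remark}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\muu}{\hat{\mu}}
\newcommand{\Lo}{\mathcal{L}}

\DeclareMathOperator{\KK}{K}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sta}{St^{aff}}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}

\title[The one loop quiver with potential: a short proof]{A short proof of the Davison--Meinhardt formula for the one loop quiver with potential}
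\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Davison and Meinhardt which determines the motivic Donaldson--Thomas invariants of the one loop quiver with an arbitrary potential, monodromy included. The proof starts from the definitions and consists of linear algebra on spaces of truncated arcs. It needs no Hall algebra, no integral identity and no computation on a resolution of singularities.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The invariants defined by R.\ Thomas \cite{Thomas} are integers counting stable sheaves on a Calabi--Yau 3-fold. After K.\ Behrend \cite{Behrend} had expressed them as weighted Euler characteristics, M.\ Kontsevich and Y.\ Soibelman \cite{KS} proposed a refinement in which the weight is replaced by the motivic vanishing cycle of J.\ Denef and F.\ Loeser \cite{DLIgusa},\cite{DLArcs}; see also \cite{BBS}. The basic example with nontrivial monodromy is the quiver with one loop and a potential $W\in k[x]$, where $k$ is algebraically closed of characteristic zero. The objects to be counted are square matrices $A$ with $W'(A)=0$, up to conjugation. B.\ Davison and S.\ Meinhardt found all the invariants of this example, and our aim is a simpler proof of their result.\footnote{Numbered references to \cite{DM} follow the arXiv version.}

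\begin{Theorem}[{\cite[Theorem 1.1]{DM}}] \label{main}
Let $W\in k[x]$ satisfy $W'=c\prod_{i=1}^r(x-a_i)^{d_i-1}$ with $c\in k^\times$, distinct $a_i\in k$ and integers $d_i\ge 2$. The motivic Donaldson--Thomas invariants $\Omega_{\vec n}\in\KK^{\muu}(\Sta/k)$, $0\ne\vec n\in\NN^r$, whose definition is recalled in section 5, are
\[ \Omega_{\vec n}=\begin{cases} \LL^{-1/2}\bigl(1-[\mu_{d_i}]\bigr) & \mbox{if $\vec n$ is the $i$-th basis vector } \vec e_i, \\ 0 & \mbox{otherwise.}\end{cases} \]
Thus all of them come from $\KK^{\muu}(\Var/k)[\LL^{-1/2}]$.
\end{Theorem}

The proof in \cite{DM} has two substantial ingredients. The first is the formula
\begin{equation} \label{homformula}
\int_{f^{-1}(0)}\phi_f=\LL^{-N/2}\bigl([f^{-1}(0)]-[f^{-1}(1)]\bigr)
\end{equation}
for a homogeneous polynomial $f$ on $\AA^N$. It is a case of \cite[Theorem 5.9]{DM}, proved there, following a sketch of D.\ Joyce, by building an equivariant embedded resolution and cancelling its strata in pairs. J.\ Nicaise and S.\ Payne \cite{NP} later obtained the weighted homogeneous case from Hrushovski--Kazhdan integration.

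The second ingredient is the multiplicativity of the integration map on the motivic Hall algebra, which is quoted in \cite{DM} and serves in particular to separate the points $a_i$. It rests on the integral identity of Kontsevich and Soibelman. See \cite{DM2} for this implication, \cite{Le},\cite{LeNguyen},\cite{NP} for proofs of the identity, and \cite{Pham},\cite{Zhang} for recent categorical treatments.

We use neither ingredient. The vanishing cycle of $f$ is, up to normalization, minus the value at $s=\infty$ of a rational series $\sum_{p\ge1}z_p(f)s^p$, where $z_p(f)$ is defined by arcs of length $p$. Our starting point is that for homogeneous $f$ this series has a natural term of degree zero.

\begin{Theorem} \label{zeroth}
Let $f$ be a homogeneous polynomial of degree $d>0$ on $\AA^N$, and put $z_0(f)=[f^{-1}(0)]-[f^{-1}(1)]$, with $\muu$ acting trivially on $f^{-1}(0)$ and through the scalars $\mu_d$ on $f^{-1}(1)$. Then $\sum_{p\ge0}z_p(f)s^p$ vanishes at $s=\infty$.
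\end{Theorem}

The reason is that multiplying arcs by the parameter $t$ turns this series into a tail of the corresponding series at the origin, which has no pole at infinity. Formula (\ref{homformula}) is an immediate consequence. For a general potential we bring arcs of matrices into block diagonal form. This factors each coefficient $z_p$, $p\ge 1$, into the coefficients belonging to the monomials $x^{d_i}$. Theorem \ref{zeroth} then allows us to set $p=0$ in the product, and what remains is a count of matrices with a vector.

Several of the devices are known. Multiplication by $t$ was used to compare the local and global zeta functions of a homogeneous polynomial in \cite[section 3]{DLIgusa} and \cite[Lemma 3.2]{Loeser}. What we add is to keep the term of degree zero, which turns out to be the answer, and to account for the change of the $\GG_m$-action. The latter is done by splitting a torus, as in the proof of \cite[Theorem 5.9]{DM}. The count of matrices with a vector is an elementary form of \cite[Lemma 6.1]{DM}, where the idea is attributed to M.\ Reineke (cf.\ \cite{ER}). The substitution making $W$ a monomial near $a_i$ is that of \cite[Lemma 6.3]{DM}. Block diagonalization order by order is classical in the theory of linear differential equations \cite{Wasow}, and termwise products of zeta functions go back to \cite{DLTS}. All these steps are proved below. We take as given only what is needed to state Theorem \ref{main}: the $\lambda$-ring of $\muu$-equivariant motives, and the rationality theorem of Denef and Loeser on which the definition of $\phi_f$ is based.

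Section 2 fixes the notation for motives. Section 3 contains two lemmas on equivariant functions. In section 4 we recall the vanishing cycle and prove Theorem \ref{zeroth}, and in section 5 we prove Theorem \ref{main}.

\section{Motives and $\lambda$-rings}

This section only recalls the setting of \cite[sections 2--4]{DM}, which builds on \cite{GLM},\cite{KS},\cite{Ekedahl1},\cite{Ekedahl2}. By an \emph{equivariant pair} $(X,f)$ we mean a $k$-variety $X$ with a $\GG_m$-action and a regular function $f$ such that $f(g\cdot x)=g^df(x)$ for some $d>0$. The action has to be good, i.e.\ $X$ is covered by invariant affine open subsets. This holds for invariant locally closed subvarieties of a linear representation, and hence in all our examples. The class of the pair is
\[ \langle X,f\rangle:=[f^{-1}(0)]-[f^{-1}(1)]\in\KK^{\muu}(\Var/k), \]
where $\muu$ acts trivially on the first fiber and through $\mu_d\subset\GG_m$ on the second. For instance, $\langle X,0\rangle=[X]$ and $\langle\AA^1,x^d\rangle=1-[\mu_d]$. The element $\LL^{1/2}=1-[\mu_2]$ is a square root of $\LL=[\AA^1]$.

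The $\lambda$-ring $\KK^{\muu}(\Var/k)$ is constructed as a quotient of the Grothendieck $\lambda$-ring of equivariant pairs, and the following rules are built into the construction.
\begin{itemize}
\item[(M1)] The class $\langle X,f\rangle$ is invariant under equivariant isomorphisms and additive for decompositions into invariant locally closed subvarieties. It does not change if the action is replaced by a positive power.
\item[(M2)] $\langle Y\times\AA^1,pr_2\rangle=0$ for any good action on $Y$ and any positive weight on $\AA^1$.
\item[(M3)] $\langle X,f\rangle\langle Y,h\rangle=\langle X\times Y,f(x)+h(y)\rangle$ if $f$ and $h$ have the same degree. In particular, a factor $Y$ on which the function does not depend contributes $[Y]$.
\item[(M4)] $\sigma^n\langle X,f\rangle=\langle\Sym^nX,f(x_1)+\ldots+f(x_n)\rangle$.
\end{itemize}
We work throughout in $R:=\KK^{\muu}(\Sta/k)$, which is the localization of $\KK^{\muu}(\Var/k)$ at $\LL$ and all $\LL^n-1$, $n\ge1$, or equivalently at all $[\Gl_n]$. The operations $\sigma^n$ extend to $R$ and satisfy $\sigma^n(\LL a)=\LL^n\sigma^n(a)$. The formula
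\[ \Sym\Bigl(\sum_{\vec n\ne0}a_{\vec n}T^{\vec n}\Bigr)=\prod_{\vec n\neq0}\;\sum_{j\ge0}\sigma^j(a_{\vec n})T^{j\vec n} \]
defines an isomorphism from the additive group of series in $R[[T_1,\ldots,T_r]]$ with constant term $0$ to the multiplicative group of series with constant term $1$.

\section{Vanishing cycles - equivariant functions}

Up to the factor $\LL^{-\dim X/2}$, the class $\langle X,f\rangle$ is the equivariant vanishing cycle $\int_X\phi^{eq}_f$ of \cite{DM}. We need two facts about it.

\begin{Lemma} \label{weights}
If a polynomial $f$ on $\AA^N$ is equivariant of positive degree for two diagonal $\GG_m$-actions, then both actions give the same class $\langle\AA^N,f\rangle$.
\end{Lemma}
\begin{proof}
By (M1) we may assume that the two degrees are equal, and we may treat separately each torus $\TT\subset\AA^N$ obtained by prescribing which coordinates are nonzero. On $\TT$ the actions are translations by cocharacters $\alpha$ and $\beta$. The image $\TT_1$ of $\alpha/\beta$ is a subtorus, so $\TT=\TT_1\times\TT_2$ for some subtorus $\TT_2$. The function $f$ is $\TT_1$-invariant, and $\alpha$ and $\beta$ have the same component in $\TT_2$. By (M3) both actions give $\langle\TT,f\rangle=[\TT_1]\langle\TT_2,f|_{\TT_2}\rangle$.
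\end{proof}

\begin{Lemma} \label{fiber}
Let $(X,f)$ be an equivariant pair with an action of $\Gl_n$ which commutes with $\GG_m$ and preserves $f$. Let $H\subset\Gl_n$ be the stabilizer of a flag or of an ordered direct sum decomposition of $k^n$. If $\pi:X\to\Gl_n/H$ is a $\Gl_n$-equivariant and $\GG_m$-invariant morphism with fiber $F$ over the base point, then
\[ \frac{\langle X,f\rangle}{[\Gl_n]}=\frac{\langle F,f\rangle}{[H]}. \]
\end{Lemma}
\begin{proof}
Since vector bundles are Zariski locally trivial, $\Gl_n/H$ is a finite disjoint union of locally closed subsets $U$ admitting sections $\rho:U\to\Gl_n$. The map $(u,x)\mapsto\rho(u)x$ identifies $U\times F$ with $\pi^{-1}(U)$, compatibly with $f$ and with $\GG_m$. Hence $\langle X,f\rangle=[\Gl_n/H]\langle F,f\rangle$. In the same way $[\Gl_n]=[\Gl_n/H][H]$, which also shows that $[H]$ is a unit.
\end{proof}

\section{Vanishing cycles - arbitrary functions}

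Let $f$ be a polynomial on $\AA^N$ and let $S\subset\AA^N$ be locally closed. We write $\Lo_p(\AA^N)|_S$ for the variety of arcs $\gamma=\gamma_0+\gamma_1t+\ldots+\gamma_pt^p$ modulo $t^{p+1}$ with $\gamma_0\in S$ and $\gamma_1,\ldots,\gamma_p\in\AA^N$. Let $f_p(\gamma)$ be the coefficient of $t^p$ in $f(\gamma)$. It has degree $p$ for the $\GG_m$-action $\gamma(t)\mapsto\gamma(gt)$, so we can put
\[ z_p(f,S):=\LL^{-pN}\bigl\langle\Lo_p(\AA^N)|_S,f_p\bigr\rangle\quad(p\ge1),\qquad Z_{f,S}(s):=\sum_{p\ge1}z_p(f,S)s^p. \]
We abbreviate $z_p(f,\AA^N)$ to $z_p(f)$. These classes do not change when a constant is added to $f$.

We call $Z\in R[[s]]$ \emph{regular at infinity} if $Z=P/Q$ for polynomials with $\deg P\le\deg Q$ such that the constant and the leading coefficient of $Q$ are units. Then $Z(\infty)$ is the quotient of the coefficients of $s^{\deg Q}$ in $P$ and in $Q$, and it does not depend on the choice of $P$ and $Q$. The series \emph{vanishes at infinity} if moreover $\deg P<\deg Q$.

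\begin{Theorem}[Denef--Loeser] \label{rational}
If $f$ is constant on $S$, then $Z_{f,S}$ is regular at infinity.
\end{Theorem}

\begin{Definition} \label{defphi}
If $f$ is constant on $S$, the integral over $S$ of the motivic vanishing cycle, taken at the value of $f$ on $S$, is
\[ \int_S\phi_f:=-\LL^{-N/2}Z_{f,S}(\infty). \]
\end{Definition}

This is \cite[Definition 5.1]{DM}. Indeed, $Z_{f,S}(s)$ is the integral over $S$ of the series written there as $\LL^{N/2}Z^{eq}_f(\LL^{-N/2}s)$, and rescaling $s$ by a unit does not affect the value at infinity.

\begin{Remark}
For the reader's convenience we recall from \cite[section 5]{DM} how Theorem \ref{rational} translates the original statement. Assume $f|_S=0$, and let $y_p$ and $y'_p$ be $\LL^{-pN}$ times the classes of the loci $\ord_tf(\gamma)=p$ and $f(\gamma)=t^p$ in $\Lo_p(\AA^N)|_S$, the second with its $\mu_p$-action. By \cite[Theorem 3.3.1 and Corollary 3.3.2]{DLArcs}, the series $y=\sum_{p\ge1}y_ps^p$ and $y'=\sum_{p\ge1}y'_ps^p$ are finite linear combinations of products of terms $\LL^{-a}s^b/(1-\LL^{-a}s^b)$ with $b>0$. For $0<j<p$, the locus $\ord_tf(\gamma)=j$ is the product of its subvariety $f_p=0$ with a line, via $(\gamma,w)\mapsto\gamma\bigl(t+wt^{p-j+1}/(jf_j(\gamma))\bigr)$, and $f_p$ becomes $w$. So it contributes nothing by (M2). This leaves $z_p(f,S)=[S]-y_1-\ldots-y_p-y'_p$, that is, $Z_{f,S}=([S]s-y)/(1-s)-y'$.
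\end{Remark}

\begin{Lemma} \label{support}
For $p\ge1$ one has $z_p(f,S)=z_p(f,S\cap\Crit(f))$.
\end{Lemma}
\begin{proof}
By additivity it suffices to show that $z_p(f,S)=0$ if some partial derivative $\partial_if$ has no zero on $S$. Now $f_p(\gamma)$ is the sum of $df_{\gamma_0}(\gamma_p)$ and a polynomial in $\gamma_0,\ldots,\gamma_{p-1}$. So $f_p$ can replace the $i$-th entry of $\gamma_p$ as a coordinate, and (M2) applies.
\end{proof}

The next lemma is a standard fact on linear recurrences, with its standard proof (cf.\ \cite[Propositions 5.1.1 and 5.1.2]{DLTS}).

\begin{Lemma} \label{hadamard}
If $\sum_{p\ge0}c_ps^p$ and $\sum_{p\ge0}c'_ps^p$ vanish at infinity, then so does $\sum_{p\ge0}c_pc'_ps^p$.
\end{Lemma}
\begin{proof}
The series $\sum c_ps^p$ vanishes at infinity if and only if $c_p=uM^pv$ for all $p\ge0$, with a row $u$, a column $v$ and an invertible matrix $M$ over $R$. Indeed, a denominator $q_0+\ldots+q_ls^l$ gives the recurrence $q_0c_{p+l}+\ldots+q_lc_p=0$ for all $p\ge0$, whose companion matrix is invertible because $q_0$ and $q_l$ are units. Conversely, $\sum uM^pv\,s^p=u\adj(1-sM)v/\det(1-sM)$ vanishes at infinity. It remains to note that $c_pc'_p=(u\otimes u')(M\otimes M')^p(v\otimes v')$.
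\end{proof}

\begin{proof}[Proof of Theorem \ref{zeroth}]
We compute $Z_{f,\{0\}}$. An arc through the origin has the form $\gamma=t\delta$, and $f(\gamma)=t^df(\delta)$. For $0<p<d$ this gives $f_p=0$ and $z_p(f,\{0\})=1$.

Now let $p\ge0$. The space $\Lo_{p+d}(\AA^N)|_{\{0\}}$ has coordinates $\delta_0,\ldots,\delta_{p+d-1}\in\AA^N$, and $f_{p+d}(\gamma)=f_p(\delta)$ does not involve the last $d-1$ of them. Thus
\[ z_{p+d}(f,\{0\})=\LL^{-(p+d)N}\,\LL^{(d-1)N}\bigl\langle\Lo_p(\AA^N),f_p\bigr\rangle, \]
where $\GG_m$ acts on $\delta_i$ with weight $i+1$. For $p=0$ this is the action used to define $z_0(f)$. For $p\ge1$, Lemma \ref{weights} allows us to replace the weights $i+1$ by $i$. In both cases $z_{p+d}(f,\{0\})=\LL^{-N}z_p(f)$, and therefore
\begin{equation} \label{shift}
s^d\sum_{p\ge0}z_p(f)s^p=\LL^N\Bigl(Z_{f,\{0\}}(s)-\sum_{0<p<d}s^p\Bigr).
\end{equation}
By Theorem \ref{rational} we can write $Z_{f,\{0\}}=P/Q$ with $\deg P\le\deg Q$. After multiplication by $Q$, the right hand side of (\ref{shift}) is a polynomial of degree less than $\deg Q+d$. Hence $Q\sum_{p\ge0}z_p(f)s^p$ is a polynomial of degree less than $\deg Q$.
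\end{proof}

\section{The one loop quiver with potential}

Let $W$ be as in Theorem \ref{main}. The function $\tr W:A\mapsto\tr W(A)$ on the space $\Mat_n$ of $n\times n$ matrices has differential $E\mapsto\tr(W'(A)E)$. Its critical points are thus the matrices with $W'(A)=0$, and their eigenvalues are among the $a_i$. For $\vec n\in\NN^r$ and $n=n_1+\ldots+n_r$, let $C_{\vec n}\subset\Mat_n$ be the variety of matrices with characteristic polynomial $\prod_i(x-a_i)^{n_i}$. The function $\tr W$ is constant on $C_{\vec n}$. The critical points in $C_{\vec n}$ are the representations of class $\vec n$, and by Lemma \ref{support} it makes no difference whether we integrate over them or over all of $C_{\vec n}$. The definition of the invariants $\Omega_{\vec n}$ in \cite[section 6]{DM} therefore reads
\begin{equation} \label{defDT}
\Phi_W:=\sum_{\vec n\in\NN^r}\frac{\int_{C_{\vec n}}\phi_{\tr W}}{\LL^{-n^2/2}[\Gl_n]}\,T^{\vec n}=\Sym\Bigl(\frac{1}{\LL^{1/2}-\LL^{-1/2}}\sum_{\vec n\ne0}\Omega_{\vec n}T^{\vec n}\Bigr).
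\end{equation}

We begin with the equivariant count for a monomial. Let $\tau_{d,n}$ be the homogeneous polynomial $A\mapsto\tr A^d$ on $\Mat_n$, and put
\[ b_{d,n}:=\frac{z_0(\tau_{d,n})}{[\Gl_n]}=\frac{\langle\Mat_n,\tau_{d,n}\rangle}{[\Gl_n]}. \]

\begin{Proposition} \label{count}
For every $d>0$,
\[ \sum_{n\ge0}b_{d,n}T^n=\Sym\Bigl(\frac{1-[\mu_d]}{\LL-1}\,T\Bigr). \]
\end{Proposition}
\begin{proof}
Consider the function $\tr A^d$ on the space of pairs $(A,v)\in\Mat_n\times\AA^n$, with $\GG_m$ scaling $A$ and fixing $v$. Its class is $\LL^n[\Gl_n]\,b_{d,n}$. Let $X_j$ be the stratum on which $k[A]v$ has dimension $j$. We apply Lemma \ref{fiber} to the map sending $(A,v)\in X_j$ to the flag of subspaces $\Span(v,\ldots,A^{i-1}v)$, $1\le i\le j$. The stabilizer of the standard flag has class $[B_j]\LL^{j(n-j)}[\Gl_{n-j}]$, where $B_j\subset\Gl_j$ is the group of upper triangular matrices.

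A point of the fiber over the standard flag can be written uniquely as
\[ A=\begin{pmatrix}uK_\chi u^{-1}&A'\\0&A''\end{pmatrix},\qquad v=\mbox{first column of }u \]
(with $v=0$ if $j=0$). Here $u\in B_j$ is the matrix with columns $v,Av,\ldots,A^{j-1}v\in k^j$, and $K_\chi$ is the companion matrix of a monic polynomial $\chi$ of degree $j$, which we view through its roots $x_1,\ldots,x_j$ as a point of $\Sym^j\AA^1$. The data $u,\chi,A',A''$ are arbitrary. So the fiber is
\[ B_j\times\Sym^j\AA^1\times\AA^{j(n-j)}\times\Mat_{n-j}, \]
and the function is $x_1^d+\ldots+x_j^d+\tau_{d,n-j}(A'')$. The group $\GG_m$ acts with weight $i-1$ on the $i$-th column of $u$, and with weight one on the roots of $\chi$, on $A'$ and on $A''$. Rules (M3) and (M4) now give $\langle X_j,\tr A^d\rangle/[\Gl_n]=\sigma^j(1-[\mu_d])\,b_{d,n-j}$, and hence
\[ \LL^nb_{d,n}=\sum_{j=0}^n\sigma^j(1-[\mu_d])\,b_{d,n-j}. \]
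In other words, $\Psi(T)=\sum_nb_{d,n}T^n$ solves $\Psi(\LL T)=\Sym\bigl((1-[\mu_d])T\bigr)\Psi(T)$. Since $\LL^n-1$ is a unit for $n\ge1$, this equation has only one solution with constant term $1$. The right hand side of the proposition is also such a solution, because $\Sym$ is a homomorphism and $\sigma^n(\LL a)=\LL^n\sigma^n(a)$.
\end{proof}

The general potential reduces to monomials for each length of arcs separately.

\begin{Lemma} \label{split}
For all $\vec n\in\NN^r$ and $p\ge1$,
\[ \frac{z_p(\tr W,C_{\vec n})}{[\Gl_n]}=\prod_{i=1}^r\frac{z_p(\tau_{d_i,n_i})}{[\Gl_{n_i}]}. \]
\end{Lemma}
\begin{proof}
Send an arc $A=A_0+\ldots+A_pt^p$ with $A_0\in C_{\vec n}$ to the decomposition of $k^n$ into the generalized eigenspaces of $A_0$. This is a morphism to $\Gl_n/\prod_i\Gl_{n_i}$, since the projectors are fixed polynomials in $A_0$. By Lemma \ref{fiber} the left hand side equals
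\[ \LL^{-pn^2}\langle F,(\tr W)_p\rangle\Big/\prod_i[\Gl_{n_i}], \]
where $F$ consists of the arcs for which $A_0$ is block diagonal with $i$-th block in $a_i+\mathcal N_i$. Here $\mathcal N_i\subset\Mat_{n_i}$ is the variety of nilpotent matrices.

Every $A\in F$ is uniquely of the form $(1+Y)D(1+Y)^{-1}$, where $D$ is a block diagonal arc with $D_0=A_0$, and $Y=Y_1t+\ldots+Y_pt^p$ has vanishing diagonal blocks. Indeed, for $1\le j\le p$ the coefficient of $t^j$ in the equation $(1+Y)D=A(1+Y)$ is
\[ D_j+(Y_jA_0-A_0Y_j)=A_j+\sum_{0<l<j}(A_{j-l}Y_l-Y_lD_{j-l}). \]
The map $Y_j\mapsto Y_jA_0-A_0Y_j$ preserves each block $(i,i')$, and its only eigenvalue there is $a_{i'}-a_i$. It is therefore invertible on the off-diagonal blocks, and the equations determine $D_j$ and $Y_j$ recursively as regular functions on $F$. We obtain an isomorphism
\[ F\cong\AA^{p(n^2-\sum_in_i^2)}\times\prod_i\Lo_p(\Mat_{n_i})|_{a_i+\mathcal N_i},\qquad A\mapsto(Y,D), \]
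which commutes with $t\mapsto gt$. As $\tr W(A)=\tr W(D)$ is a sum over the blocks of $D$, rule (M3) yields
\[ \LL^{-pn^2}\langle F,(\tr W)_p\rangle=\prod_iz_p(\tr W,a_i+\mathcal N_i). \]

It remains to identify the factors. The polynomial $W(a_i+x)-W(a_i)$ vanishes to order exactly $d_i$ at $x=0$, so it equals $\theta(x)^{d_i}$ for some $\theta\in xk[[x]]$ with $\theta'(0)\ne0$. Every arc $M\in\Lo_p(\Mat_{n_i})|_{\mathcal N_i}$ satisfies $M^{n_i(p+1)}=0$. Hence $M\mapsto\theta(M)$ is a polynomial map from this variety to itself. It commutes with $t\mapsto gt$, and the compositional inverse of $\theta$ provides its inverse. Since $\tr W(a_i+M)=n_iW(a_i)+\tr\theta(M)^{d_i}$, we get
\[ z_p(\tr W,a_i+\mathcal N_i)=z_p(\tau_{d_i,n_i},\mathcal N_i)=z_p(\tau_{d_i,n_i}). \]
The last step is Lemma \ref{support}, as all critical points of $\tau_{d_i,n_i}$ are nilpotent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
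Fix $\vec n$, and for $p\ge0$ put $c_p=\prod_iz_p(\tau_{d_i,n_i})/[\Gl_{n_i}]$. By Theorem \ref{zeroth} and Lemma \ref{hadamard}, the series $\sum_{p\ge0}c_ps^p$ vanishes at infinity. By Lemma \ref{split} it equals $c_0+Z_{\tr W,C_{\vec n}}(s)/[\Gl_n]$. In view of Definition \ref{defphi}, the coefficient of $T^{\vec n}$ in $\Phi_W$ is therefore
\[ -\frac{Z_{\tr W,C_{\vec n}}(\infty)}{[\Gl_n]}=c_0=\prod_{i=1}^rb_{d_i,n_i}. \]
Summing over $\vec n$ and using Proposition \ref{count}, we arrive at
\[ \Phi_W=\prod_{i=1}^r\Sym\Bigl(\frac{1-[\mu_{d_i}]}{\LL-1}\,T_i\Bigr)=\Sym\Bigl(\frac{1}{\LL^{1/2}-\LL^{-1/2}}\sum_{i=1}^r\LL^{-1/2}\bigl(1-[\mu_{d_i}]\bigr)T_i\Bigr). \]
Since $\Sym$ is injective, comparison with (\ref{defDT}) gives the stated values of $\Omega_{\vec n}$.
\end{proof}

\end{document}
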